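\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage[shortlabels]{enumitem}
\usepackage{booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{example}[theorem]{Example}

\newcommand{\lk}{\mathbin{\text{--}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}

\title{Non-Wasteful Kidney Exchange among Strategic Hospitals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study pairwise kidney exchange among hospitals that can hide patient--donor pairs and match them privately. A mechanism is non-wasteful if it never leaves two compatible pairs unmatched. A deterministic, strategyproof and non-wasteful mechanism is known for two hospitals. With more hospitals, the strategyproof mechanisms of Ashlagi, Fischer, Kash and Procaccia discard feasible exchanges on purpose.

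We prove that this is unavoidable. With three or more hospitals, every deterministic strategyproof mechanism sometimes discards an exchange that conflicts with no other exchange. With $n$ hospitals it can be forced to discard $\Omega(n)$ of them, and so can every universally strategyproof mechanism. We also determine how close to strategyproof a deterministic non-wasteful mechanism can be. Under a polynomial-time priority rule, a hospital gains at most one transplant for each internal exchange it withholds, and no such mechanism achieves a smaller constant. The same rule is $3/2$-approximately strategyproof.
\end{abstract}

\section{Introduction}

Kidney exchange is a standard application of mechanism design without money. In the pairwise version, each vertex of a graph is a patient with a willing but incompatible donor, and an edge joins two vertices that can swap donors. The goal is to find a large matching. When the strategic agents are individual patients, the problem is well understood: priority mechanisms are efficient and give no patient a reason to hide information \cite{rsu}.

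One line of research takes the agents to be hospitals. A hospital owns many vertices, may report only some of them, and may arrange exchanges among the rest on its own. Such withholding is documented in practice \cite{agarwal}, and it makes strategyproofness incompatible with maximum matchings \cite{afkp,ar}. For two hospitals, Ashlagi, Fischer, Kash and Procaccia \cite{afkp} give a deterministic strategyproof $2$-approximation, and show that this ratio is optimal. For more hospitals, their \textsc{Mix-and-Match} mechanism splits the hospitals into two random sides and forbids all exchanges between different hospitals on the same side. They conjecture that no deterministic strategyproof mechanism has a constant approximation ratio for three or more hospitals.

A second line of research varies the requirements on the mechanism. Caragiannis, Filos-Ratsikas and Procaccia \cite{cfp} study two-hospital mechanisms whose output is always an inclusion-maximal matching. We call such mechanisms \emph{non-wasteful}. The requirement is hard to give up: a wasteful mechanism tells two compatible, unmatched patients that they may not exchange. Esfandiari and Kortsarz \cite{ek} relax strategyproofness instead, and bound what a hospital can gain by hiding vertices.

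In this paper, we study non-wasteful mechanisms for any number of hospitals. The two-hospital mechanism of \cite{afkp} is non-wasteful, and every maximal matching is a $2$-approximation. A non-wasteful extension of that mechanism would therefore have the best possible deterministic ratio. To our knowledge, it was not known whether one exists. We ask two questions.
\begin{enumerate}[(Q1)]
\item Is there a deterministic, strategyproof and non-wasteful mechanism for three or more hospitals?
\item How small can the gain from hiding be under a deterministic non-wasteful mechanism?
\end{enumerate}

\subsection{Our Contributions and Techniques}

\paragraph{Addressing (Q1).}
We show that the answer is no (Theorem~\ref{thm:impossible}). The impossibility holds even if the mechanism is only required to match \emph{isolated} edges, whose endpoints have no other neighbors. The mechanism is otherwise arbitrary. It may use the names of vertices and hospitals, and its decision in one component of the graph may depend on all the other components. As a consequence, every lottery over deterministic strategyproof mechanisms discards, in expectation, a number of isolated edges that is linear in the size of some instance (Corollary~\ref{cor:linear}).

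The main difficulty is the dependence between components. A misreport changes the number of vertices and internal edges of a hospital, and a mechanism can use these changes to alter how it breaks ties elsewhere. We handle this by constructing three instances in which two hospitals, $A$ and $B$, compete for a single exchange with a third hospital $C$. We connect every two of these instances by a chain of twelve unilateral changes, and show that the chain forces the two instances to have different winners (Lemma~\ref{lem:flip}). There are three instances and only two possible winners, which is a contradiction.

\paragraph{Addressing (Q2).}
We measure the gain from a misreport against the number of internal exchanges it withholds. A mechanism has \emph{manipulation rate} at most $\rho$ if each withheld exchange earns at most $\rho$ extra transplants. Equivalently, the mechanism becomes strategyproof once every hospital is credited with the value of $\rho$ transplants per internal exchange in its report.

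We show that the optimal rate is exactly $1$ for every $n\ge3$, whereas it is $0$ for $n=2$. The lower bound is part of Theorem~\ref{thm:impossible}. The upper bound is attained by a priority rule (Theorem~\ref{thm:priority}), which is essentially the mechanism of \cite{afkp} without the two sides. Our contribution is its analysis. As in \cite{afkp}, we decompose the difference between the truthful and the manipulated outcome into alternating paths. We try to apply each path to one outcome and its reverse to the other, and charge the paths for which this fails. Eden, Viswanathan and Zick \cite{evz} use such reversible paths to prove approximate strategyproofness in two-sided markets with matroid rank valuations. In our setting, each unit of gain is charged to a withheld exchange.

\paragraph{Main open question.}
Our results settle (Q1) and (Q2). They establish the conjecture of \cite{afkp} only for mechanisms that match isolated edges, and give no lower bound on the approximation ratio of mechanisms that are willing to discard such edges. The main question we leave open is whether a non-wasteful mechanism for three or more hospitals can be strategyproof \emph{in expectation}.

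\subsection{Additional Related Work}

For two hospitals, Caragiannis et al.~\cite{cfp} give a $3/2$-approximation that is strategyproof in expectation. They also show that a universally strategyproof non-wasteful mechanism cannot have a ratio below $2$. Our result shows that with three hospitals this class of mechanisms is empty.

The closest earlier impossibility is due to Colley, Manlove, Paulusma and Zhang \cite{cmpz}. They show that incentive compatibility rules out maximality in international exchanges with country-specific parameters. Their example uses cycles of length six, while our result uses only pairwise exchanges.

Esfandiari and Kortsarz \cite{ek} give a deterministic $2$-approximation under which a hospital gains at most $2\lceil\log_2 n\rceil$ by deviating. Their guarantee does not include non-wastefulness, and is incomparable with ours: our bound does not depend on $n$, but it grows with the number of withheld exchanges.

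Other work avoids worst-case impossibilities by assuming that the graph or the ownership of vertices is partly random \cite{ar,opting,bg}. Caragiannis, Gawron, Hansen and Zhang \cite{dual} study a different manipulation, in which a patient hides one of two donors.

\section{Preliminaries}\label{sec:prelim}

We have a set of $n$ \emph{hospitals} $[n]=\{1,\dots,n\}$. An \emph{instance} is a graph $G=(V,E)$ on named vertices, together with a partition $V=V_1\cup\dots\cup V_n$. Hospital $h$ \emph{owns} the vertices in $V_h$, and this set may be empty. An edge is \emph{internal} if its endpoints have the same owner, and \emph{external} otherwise. We write $G_h=(V_h,E_h)$ for the subgraph induced by $V_h$, and $\nu(G)$ for the size of a maximum matching of $G$. For a matching $M$, we let $u_h(M)$ be the number of vertices of $V_h$ that $M$ covers.

A deterministic \emph{mechanism} $f$ maps every instance to a matching. Hospital $h$ may hide a set $W\subseteq V_h$, in which case the mechanism outputs $M'=f(G-W)$. The hospital then adds a maximum matching $\widehat M$ among the vertices of $V_h$ that $M'$ leaves uncovered, hidden or not. Its utility is
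\[
U_h(G,W)=u_h(M'\cup\widehat M).
\]
The number of internal exchanges that it \emph{withholds} is
\[
\delta_h(G,W)=\nu(G_h)-\nu(G_h-W).
\]

\begin{definition}[Strategyproofness]
A mechanism has \emph{manipulation rate at most $\rho$} if
\[
U_h(G,W)\le U_h(G,\emptyset)+\rho\,\delta_h(G,W)
\]
for all $G$, $h$ and $W\subseteq V_h$. It is \emph{strategyproof} if this holds with $\rho=0$. It is \emph{$\gamma$-approximately strategyproof} if $U_h(G,W)\le\gamma\,U_h(G,\emptyset)$ for all $G$, $h$ and $W$.
\end{definition}

A randomized mechanism is \emph{universally strategyproof} if it is a lottery over deterministic strategyproof mechanisms. It is \emph{strategyproof in expectation} if hiding never increases expected utility.

\begin{definition}[Non-wastefulness]
A mechanism is \emph{non-wasteful} if its output is always an inclusion-maximal matching. An edge is \emph{isolated} if neither endpoint lies on any other edge.
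\end{definition}

A non-wasteful mechanism matches every isolated edge. We also use a stronger efficiency notion. A matching is \emph{conservative} if it contains $\nu(G_h)$ edges of $E_h$ for every $h$. It is \emph{constrained efficient} if it has maximum size among the conservative matchings.

\subsection{Site Profiles}\label{sec:sites}

Our lower bounds use a restricted class of instances, in which hospitals can in effect withdraw from individual external edges.

Give each hospital a finite set of \emph{sites}. An \emph{arc} $s\to t$ is an ordered pair of sites of different hospitals, and it belongs to the owner of $s$. A \emph{profile} $P$ is a set of arcs. If $P$ contains both $s\to t$ and $t\to s$, we call $st$ a \emph{link} of $P$. The instance $G(P)$ is built as follows.
\begin{itemize}
\item For each arc $s\to t$ of $P$ there is a \emph{port} vertex $p_{st}$.
\item If $d\ge1$ arcs of $P$ leave the site $s$, there are $d-1$ \emph{auxiliary} vertices $q_{s,1},\dots,q_{s,d-1}$. Each of them is adjacent to all $d$ ports of $s$.
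\item For each link $st$ there is an external edge $p_{st}p_{ts}$.
\end{itemize}
The ports and auxiliary vertices of a site belong to the owner of the site.

Fix a mechanism $f$. A link of $P$ is \emph{served} if its edge is in $f(G(P))$. If $k$ links at a site are served, the \emph{payoff} of that site is
\[
\varphi(k)=\begin{cases}0&k=0,\\ 2-k&k\ge1.\end{cases}
\]
A site thus has payoff $1$ if exactly one of its links is served, and payoff at most $0$ otherwise. We let $\sigma_h(P)$ be the total payoff of the sites of hospital $h$. The next lemma says that payoffs measure utility, and that deleting arcs is a valid misreport (proof in Appendix~\ref{app:prelim}).

\begin{lemma}\label{lem:sites}
Let $P'$ be obtained from $P$ by deleting zero or more arcs of hospital $h$. Then $G(P')=G(P)-W$ for some $W\subseteq V_h$, and
\[
U_h(G(P),W)=2\nu(G(P)_h)+\sigma_h(P').
\]
If exactly one arc is deleted, then $\delta_h(G(P),W)\le1$.
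\end{lemma}

\begin{obs}[Monotonicity]\label{obs:mono}
Let $f$ be deterministic with manipulation rate at most $\rho$, where $\rho<1$. If $P'$ is obtained from $P$ by deleting arcs of $h$, then $\sigma_h(P')\le\sigma_h(P)$.
\end{obs}

\begin{proof}
By Lemma~\ref{lem:sites}, deleting one arc increases $\sigma_h$ by less than $1$. Payoffs are integers, so it does not increase at all. Now delete the arcs one at a time.
\end{proof}

\subsection{Impossibility for Constrained Efficient Mechanisms}\label{sec:warmup}

We begin with a short example. It rules out constrained efficiency, even for randomized mechanisms, and it introduces the configurations used in the main proof.

\begin{example}\label{ex:efficient}
Suppose that a mechanism for hospitals $A,B,C$ is strategyproof in expectation and always outputs a constrained efficient matching. On a site profile, it always serves a largest set of pairwise disjoint links. By Lemma~\ref{lem:sites}, deleting arcs cannot increase a hospital's expected payoff.

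Let $A$ have sites $a,a'$, let $B$ have sites $b,b'$, and let $C$ have one site $c$. Let $P$ consist of the links $ac$, $bc$, $a'b'$ and the two further arcs $b'\to a$ and $a'\to b$. In $P$ we always have $\sigma_A+\sigma_B=3$.

Let $P^+$ be $P$ with the arc $a\to b'$ added. Its links form the path $a'\lk b'\lk a\lk c\lk b$, and again $\sigma_A+\sigma_B\le3$. If $B$ deletes $b'\to a'$, the links form the path $b'\lk a\lk c\lk b$ and $B$ has payoff $2$. Hence $\mathbb E\,\sigma_B(P^+)\ge2$, and so $\mathbb E\,\sigma_A(P)\le\mathbb E\,\sigma_A(P^+)\le1$. By symmetry $\mathbb E\,\sigma_B(P)\le1$, which is a contradiction.
\end{example}

This argument does not apply to mechanisms that are merely non-wasteful. On the path $b'\lk a\lk c\lk b$, such a mechanism may serve only the middle link, and it may decide whether to do so by looking at the arcs that belong to no link.

\section{Strategyproofness Forces Waste}\label{sec:lower}

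Our main result is the following.

\begin{theorem}\label{thm:impossible}
Let $n\ge3$, and let $f$ be a deterministic mechanism with manipulation rate at most $\rho$, where $\rho<1$. Then $f$ leaves an isolated external edge unmatched on some instance. In particular, no deterministic mechanism for $n\ge3$ hospitals is both strategyproof and non-wasteful.
\end{theorem}

In Sections~\ref{sec:local} and~\ref{sec:flip}, we assume for contradiction that $f$ matches every isolated external edge. We use three hospitals $A,B,C$, and all other hospitals own no vertices. We first determine what $f$ can do when there are at most four links. We then chain these constraints together.

\subsection{Profiles with Few Links}\label{sec:local}

The lemmas of this subsection place no restriction on the arcs that belong to no link.

\begin{lemma}\label{lem:disjoint}
If the links of $P$ are pairwise disjoint, then all of them are served.
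\end{lemma}

\begin{proof}
We use induction on the number of arcs. Suppose that a link $st$ is not served. The edge $p_{st}p_{ts}$ is then not isolated, so one of the two sites, say $s$, has a second outgoing arc. This arc belongs to no link, because the links are disjoint. Let $h$ own $s$, and let $P'$ be $P$ without this arc.

The profile $P'$ has the same links as $P$, and by induction all of them are served in $P'$. Thus $\sigma_h(P')$ is the number of sites of $h$ that lie on a link. The payoff $\sigma_h(P)$ is smaller, since $s$ has payoff $0$ in $P$. This contradicts Observation~\ref{obs:mono}.
\end{proof}

\begin{lemma}\label{lem:local}
Let $X,Y,Z$ be the three hospitals in any order. Let $x,x'$ be distinct sites of $X$, let $y,y'$ be distinct sites of $Y$, and let $z$ be a site of $Z$.
\begin{enumerate}[(a)]
\item If the links form the path $x\lk z\lk y$, then $\{\sigma_X,\sigma_Y\}=\{0,1\}$.
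\item If the links form the path $x\lk y\lk z\lk x'$, then $\sigma_X\in\{0,2\}$.
\item If the links form the two paths $y'\lk x$ and $y\lk z\lk x'$, then $\{\sigma_X,\sigma_Y\}=\{1,2\}$.
\item If the links form the path $y'\lk x\lk y\lk z\lk x'$, then $\sigma_X+\sigma_Y\le3$.
\end{enumerate}
\end{lemma}

\begin{proof}
We repeatedly combine Lemma~\ref{lem:disjoint} with Observation~\ref{obs:mono}. If a hospital can make the links disjoint by deleting arcs, then its payoff is at least the number of its sites that remain on a link.

\emph{(a)} Hospital $Z$ can delete $z\to y$, so $\sigma_Z\ge1$. Hence exactly one of the two links is served.

\emph{(b)} Hospital $Y$ can delete $y\to z$, so $\sigma_Y\ge1$ and exactly one link at $y$ is served. Likewise, $Z$ can delete $z\to y$, so exactly one link at $z$ is served. The set of served links is therefore $\{yz\}$ or $\{xy,zx'\}$.

\emph{(c)} Each hospital can make the links disjoint by deleting one of its arcs on the path $y\lk z\lk x'$, and it still has a site on a link afterwards. Thus all three payoffs are at least $1$, and exactly one link at $z$ is served. By symmetry, assume that this link is $yz$. Since $\sigma_X\ge1$, the link $y'x$ is served as well. Hence $\sigma_X=1$ and $\sigma_Y=2$.

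\emph{(d)} Suppose not. Then exactly one link is served at each of $y',x,y,x'$. This forces the served links to be $y'x$, $yz$ and $zx'$, so $\sigma_Z=\varphi(2)=0$.

Let $Z$ delete $z\to y$, and call the resulting profile $P'$. Its links are $y'x$, $xy$ and $zx'$. In $P'$, hospital $X$ can make the links disjoint by deleting $x\to y$, so $\sigma_X(P')\ge2$. Hence $zx'$ is served in $P'$, and $\sigma_Z(P')=1$. This contradicts Observation~\ref{obs:mono}.
\end{proof}

In the situation of part (a), we call the hospital among $X$ and $Y$ that has payoff $1$ the \emph{winner}.

\subsection{Proof of Theorem~\ref{thm:impossible}}\label{sec:flip}

For each $i\in\{0,1,2\}$, give $A$ the sites $a_i$ and $\alpha_i$, give $B$ the sites $b_i$ and $\beta_i$, and give $C$ the site $c_i$. For $k\in\{0,1,2\}$, define the following sets of arcs, where all indices range over $\{0,1,2\}$:
\begin{align*}
\cA_k&=\{a_i\to c_i: i\ge k\}\cup\{a_i\to b_j: i\ge k,\ j<i\}\cup\{a_i\to\beta_j: k\le j\le i\},\\
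\cB_k&=\{b_i\to c_i: i\ge k\}\cup\{b_i\to a_j: i\ge k,\ j<i\}\cup\{b_i\to\alpha_j: k\le j\le i\},\\
\cC_k&=\{c_j\to a_i,\ c_j\to b_i: j\le i\le k\}.
\end{align*}
Note that $\cA_0\supseteq\cA_1\supseteq\cA_2$, that $\cB_0\supseteq\cB_1\supseteq\cB_2$, and that $\cC_0\subseteq\cC_1\subseteq\cC_2$.

Let $P_k=\cA_k\cup\cB_k\cup\cC_k$. No arc of $\cA_0$ is the reverse of an arc of $\cB_0$. Indeed, $a_i\to b_j$ requires $j<i$, the arc $b_j\to a_i$ requires $i<j$, and no arc in these sets leaves a site $\alpha_j$ or $\beta_j$. The arcs $a_i\to c_i$ and $c_i\to a_i$ are both in $P_k$ exactly when $i=k$, and the same is true for $b_i$. So the links of $P_k$ form the path $a_k\lk c_k\lk b_k$, and either $A$ or $B$ is the winner of $P_k$.

\begin{lemma}[Flipping Lemma]\label{lem:flip}
If $k<\ell$, then $P_k$ and $P_\ell$ have different winners.
\end{lemma}

\begin{proof}
The construction is symmetric in $A$ and $B$, so we may assume that $A$ wins $P_k$. We abbreviate
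\[
a=a_k,\quad b=b_k,\quad c=c_k,\quad \alpha=\alpha_k,\quad a'=a_\ell,\quad b'=b_\ell,\quad c'=c_\ell .
\]
Table~\ref{tab:chain} transforms $P_k$ into $P_\ell$ in twelve steps. In each step, one hospital either only adds arcs or only deletes arcs.

\begin{table}[ht]
\centering
\small
\begin{tabular}{@{}rlllll@{}}
\toprule
Step & Move & Links after the move & Inherited & Conclusion & Part\\
\midrule
0 & the profile $P_k$ & $a\lk c\lk b$ & & $\sigma_A=1$ & \\
1 & $A$ adds $\alpha\to b$ & $a\lk c\lk b\lk\alpha$ & $\sigma_A\ge1$ & $\sigma_A=2$ & (b)\\
2 & $A$ adds $\alpha\to b'$ & $a\lk c\lk b\lk\alpha\lk b'$ & $\sigma_A\ge2$ & $\sigma_B\le1$ & (d)\\
3 & $B$ deletes $b\to\alpha$ & $a\lk c\lk b$ and $\alpha\lk b'$ & $\sigma_B\le1$ & $\sigma_A=2$ & (c)\\
4 & $A$ adds $a\to b'$ and $a'\to c$ & $\alpha\lk b'\lk a\lk c\lk b$ & $\sigma_A\ge2$ & $\sigma_B\le1$ & (d)\\
5 & $B$ deletes $b'\to\alpha$ & $b'\lk a\lk c\lk b$ & $\sigma_B\le1$ & $\sigma_B=0$ & (b)\\
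6 & $B$ keeps only $\cB_\ell$ & $b'\lk a\lk c$ & $\sigma_B\le0$ & $\sigma_C=1$ & (a)\\
7 & $C$ adds $c'\to b'$ & $c'\lk b'\lk a\lk c$ & $\sigma_C\ge1$ & $\sigma_C=2$ & (b)\\
8 & $C$ adds $c\to a'$ & $c'\lk b'\lk a\lk c\lk a'$ & $\sigma_C\ge2$ & $\sigma_A\le1$ & (d)\\
9 & $A$ keeps only $\cA_\ell\cup\{a\to b',a'\to c\}$ & $c'\lk b'\lk a$ and $c\lk a'$ & $\sigma_A\le1$ & $\sigma_C=2$ & (c)\\
10 & $C$ adds the rest of $\cC_\ell$ & $c\lk a'\lk c'\lk b'\lk a$ & $\sigma_C\ge2$ & $\sigma_A\le1$ & (d)\\
11 & $A$ deletes $a'\to c$ & $a'\lk c'\lk b'\lk a$ & $\sigma_A\le1$ & $\sigma_A=0$ & (b)\\
12 & $A$ deletes $a\to b'$ & $a'\lk c'\lk b'$ & $\sigma_A\le0$ & $\sigma_B=1$ & (a)\\
\bottomrule
\end{tabular}
\caption{The chain from $P_k$ to $P_\ell$. The last column names the part of Lemma~\ref{lem:local} that is applied.}
\label{tab:chain}
\end{table}

We first check that the moves are as described. Step 6 only deletes arcs, because $\cB_\ell\subseteq\cB_k$ and $\cB_\ell$ contains no arc into $\alpha$. Step 9 only deletes arcs, because $\cA_\ell\subseteq\cA_k$. The arcs added in steps 7 and 8 lie in $\cC_\ell$, so after step 10 hospital $C$ holds exactly $\cC_\ell$. The profile after step 12 is therefore $P_\ell$.

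Next, we check the column of links, one pair of hospitals at a time.
\begin{description}
\item[$A$ and $B$.] The arcs of $B$ always lie in $\cB_0$. So a link between $A$ and $B$ must use one of the added arcs $\alpha\to b$, $\alpha\to b'$ and $a\to b'$. All three reverse arcs lie in $\cB_k$. The first two reverse arcs are deleted in steps 3 and 5, and the third lies in $\cB_\ell$. Hence $\alpha b$ is a link in steps 1--2, $\alpha b'$ is a link in steps 2--4, and $ab'$ is a link in steps 4--11.
\item[$B$ and $C$.] The arcs from $B$ to $C$ are the arcs $b_i\to c_i$, with $i\ge k$ in steps 0--5 and with $i\ge\ell$ afterwards. The reverse arc $c_i\to b_i$ is always present for $i\le k$, and never present for $i>\ell$. For $k<i\le\ell$ it is absent before step 7, and for $i=\ell$ it is present from step 7 on. Hence the only links are $bc$ in steps 0--5 and $b'c'$ in steps 7--12.
\item[$A$ and $C$.] Apart from $a'\to c$, the arcs from $A$ to $C$ are the arcs $a_i\to c_i$, with $i\ge k$ in steps 0--8 and with $i\ge\ell$ afterwards. The reverse arc is present exactly for $i\le k$ in steps 0--9, and exactly for $i\le\ell$ afterwards. This gives the link $ac$ in steps 0--8 and the link $a'c'$ in steps 10--12. The arc $a'\to c$ is present in steps 4--10 and its reverse is present from step 8 on, which gives the link $a'c$ in steps 8--10.
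\end{description}

Finally, we follow the payoffs. By Observation~\ref{obs:mono}, a hospital's payoff does not fall when it adds arcs and does not rise when it deletes arcs. The conclusion of each row thus gives the inherited bound in the next row. The indicated part of Lemma~\ref{lem:local} turns that bound into the next conclusion. The last row says that $B$ wins $P_\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:impossible}]
By Lemma~\ref{lem:flip}, the profiles $P_0$, $P_1$ and $P_2$ have pairwise different winners. But each winner is $A$ or $B$, a contradiction.
\end{proof}

\subsection{The Amount of Waste}

The proof uses only finitely many instances. This lets us amplify the result and extend it to lotteries.

\begin{corollary}\label{cor:linear}
There is an absolute constant $\varepsilon>0$ with the following property. For every $n\ge3$ and every universally strategyproof mechanism for $n$ hospitals, there is an instance with $O(n)$ vertices on which the expected number of unmatched isolated edges is at least $\varepsilon n$.
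\end{corollary}

\begin{proof}
Let $K$ be the number of profiles on the fifteen sites of Section~\ref{sec:flip}. Form $\lfloor n/3\rfloor$ disjoint triples of hospitals. Each triple independently draws a uniformly random profile on its own copy of the fifteen sites. The instance is the disjoint union of the resulting graphs.

Fix a deterministic strategyproof mechanism, one triple, and the profiles of all the other triples. Observation~\ref{obs:mono} holds for the hospitals of this triple, so the proof of Theorem~\ref{thm:impossible} applies to them. Hence at least one of the $K$ profiles leaves an isolated edge of this triple unmatched. The expected number of unmatched isolated edges is therefore at least $\lfloor n/3\rfloor/K$.

The same bound holds after averaging over a lottery of such mechanisms, so some fixed instance attains it. We may take $\varepsilon=1/(5K)$.
\end{proof}

\section{A Mechanism with Optimal Manipulation Rate}\label{sec:upper}

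We now show that the threshold $1$ in Theorem~\ref{thm:impossible} is attained. Give each vertex $v\in V_h$ the weight $w(v)=w_h=n+1-h$. The \emph{weight} $w(M)$ of a matching is the total weight of the vertices it covers. Algorithm~\ref{alg:priority} returns a conservative matching of maximum weight.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{Conservative Priority Mechanism}\label{alg:priority}
$L\gets n|V|+1$\;
\For{each edge $uv\in E$}{
  $\omega(uv)\gets w(u)+w(v)$\;
  \lIf{$uv$ is internal}{$\omega(uv)\gets\omega(uv)+L$}
}
\Return a matching that maximizes the sum of $\omega$, with ties broken by any fixed rule\;
\end{algorithm}

\begin{theorem}\label{thm:priority}
For any number of hospitals, the conservative priority mechanism has the following properties:
\begin{enumerate}[(i)]
\item It runs in polynomial time and outputs a conservative matching of maximum weight.
\item Its output is constrained efficient. In particular, it is non-wasteful and covers at least half as many vertices as a maximum matching.
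\item Its manipulation rate is at most $1$.
\item It is $3/2$-approximately strategyproof.
\end{enumerate}
\end{theorem}

Parts (i) and (ii) are routine and are proved in Appendix~\ref{app:priority}. Here we prove the incentive guarantees. We identify a component of the symmetric difference of two matchings with its edge set. It is an alternating path or cycle.

\begin{obs}\label{obs:components}
Let $M$ be a conservative matching and let $N$ be any matching. For a component $Q$ of $M\triangle N$ and a hospital $j$, let
\[
\lambda_j(Q)=|Q\cap M\cap E_j|-|Q\cap N\cap E_j|.
\]
Then $\lambda_j(Q)\ge0$ and $\sum_Q\lambda_j(Q)=\nu(G_j)-|N\cap E_j|$.
\end{obs}

\begin{proof}
The matching $M\triangle Q$ has $\nu(G_j)-\lambda_j(Q)$ edges in $E_j$, so $\lambda_j(Q)\ge0$. Summing over the components gives $|M\cap E_j|-|N\cap E_j|$.
\end{proof}

Fix an instance $G$, a hospital $h$ and a hidden set $W\subseteq V_h$. Let $M=f(G)$ and $M'=f(G-W)$. Let $\widehat M$ be the matching that $h$ adds privately to $M'$, and let $N=M'\cup\widehat M$. Since $M$ is conservative, $h$ cannot add any edge to it. Hence $U_h(G,\emptyset)=u_h(M)$ and $U_h(G,W)=u_h(N)$.

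For each component $Q$ of $M\triangle N$, we define
\[
\lambda(Q)=\lambda_h(Q),\qquad m(Q)=|Q\cap\widehat M|,\qquad g(Q)=u_h(M\triangle Q)-u_h(M).
\]
The gain from hiding is $\sum_Q g(Q)$.

The matching $M'$ is conservative in $G-W$. So $|N\cap E_j|=\nu(G_j)$ for every $j\ne h$, and $|N\cap E_h|=\nu(G_h-W)+|\widehat M|$. By Observation~\ref{obs:components}, we have $\lambda_j(Q)=0$ for all $j\ne h$ and all $Q$, and
\begin{equation}\label{eq:budget}
\sum_Q\bigl(\lambda(Q)+m(Q)\bigr)\le\bigl(\delta_h(G,W)-|\widehat M|\bigr)+|\widehat M|=\delta_h(G,W).
\end{equation}

It remains to charge each component to its term in \eqref{eq:budget}. Suppose that $g(Q)>0$. Then $Q$ is a path and $g(Q)\le2$. One endpoint of $Q$ is a vertex of $V_h$ that is covered by $N$ but not by $M$. Moreover, the other endpoint is not a vertex of $V_h$ covered only by $M$, since then $g(Q)$ would be $0$. Our first lemma applies $Q$ to the truthful outcome.

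\begin{lemma}\label{lem:forward}
If $g(Q)>0$ and $\lambda(Q)=0$, then $g(Q)=1$ and $w(M\triangle Q)<w(M)$.
\end{lemma}

\begin{proof}
The matching $M\triangle Q$ is conservative, so $w(M\triangle Q)\le w(M)$. One endpoint of $Q$ becomes covered, which adds $w_h>0$ to the weight. The other endpoint must therefore become uncovered, and so it belongs to a hospital $j\ne h$. Thus $g(Q)=1$ and $w(M\triangle Q)-w(M)=w_h-w_j$. This difference is nonzero, so it is negative.
\end{proof}

Our second lemma applies the reverse of $Q$ to the manipulated outcome.

\begin{lemma}\label{lem:backward}
If $g(Q)>0$, then $m(Q)\ge1$.
\end{lemma}

\begin{proof}
Suppose that $m(Q)=0$, so that every edge of $Q\cap N$ lies in $M'$. Every vertex of $V_h$ on $Q$ is covered by an edge of $Q\cap N$, and is therefore not hidden. So $Q$ is a path in $G-W$. An endpoint of $Q$ that is not covered by $Q\cap N$ is not covered by $N$ at all. It follows that $M'\triangle Q$ is a matching of $G-W$.

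This matching has $\nu(G_h-W)+\lambda(Q)$ edges in $E_h$, which forces $\lambda(Q)=0$. Since also $\lambda_j(Q)=0$ for all $j\ne h$, it is conservative in $G-W$. By Lemma~\ref{lem:forward},
\[
w(M'\triangle Q)-w(M')=w(M)-w(M\triangle Q)>0.
\]
This contradicts the choice of $M'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:priority}(iii) and (iv)]
We claim that $g(Q)\le\lambda(Q)+m(Q)$ for every component $Q$. If $g(Q)\le0$, this holds because $\lambda(Q)\ge0$. If $g(Q)=1$, it follows from Lemma~\ref{lem:backward}. If $g(Q)=2$, then $\lambda(Q)\ge1$ by Lemma~\ref{lem:forward} and $m(Q)\ge1$ by Lemma~\ref{lem:backward}. Summing over the components and using \eqref{eq:budget}, we get
\[
U_h(G,W)-U_h(G,\emptyset)\le\delta_h(G,W),
\]
which proves (iii). For (iv), note that $\delta_h(G,W)\le\nu(G_h)\le\frac12U_h(G,\emptyset)$.
\end{proof}

The factor $3/2$ cannot be improved for this mechanism.

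\begin{example}
Let $G$ be a path $v_1,\dots,v_{10}$, where $V_1=\{v_2,v_8\}$, $V_2=\{v_3,v_9\}$, and hospital $3$ owns the other six vertices. The mechanism selects the internal edges $v_4v_5$ and $v_6v_7$ and the external edges $v_2v_3$ and $v_8v_9$, so hospital $3$ has utility $4$. If hospital $3$ hides $v_5$ and $v_6$, the mechanism matches the other eight vertices perfectly. The hospital then matches $v_5$ with $v_6$ and has utility $6$.
\end{example}

Combining Theorems~\ref{thm:impossible} and~\ref{thm:priority} answers (Q2).

\begin{corollary}
For every $n\ge3$, the smallest manipulation rate of a deterministic non-wasteful mechanism is exactly $1$.
\end{corollary}

\section{Conclusions and Future Work}

Determinism, strategyproofness and non-wastefulness are compatible for two hospitals and incompatible for three. If an exchange program insists on determinism and non-wastefulness, then a credit of one transplant per reported internal exchange restores truthful reporting, and no smaller rate does. It remains open whether strategyproofness in expectation is compatible with non-wastefulness for three or more hospitals. Example~\ref{ex:efficient} shows that it is not compatible with constrained efficiency. We also do not know whether $3/2$ is the best multiplicative guarantee among deterministic non-wasteful mechanisms.

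\appendix

\section{Missing Proofs from Section~\ref{sec:prelim}}\label{app:prelim}

\begin{proof}[Proof of Lemma~\ref{lem:sites}]
Consider a site $s$ of $h$ with $d\ge1$ outgoing arcs in $P$ and $d'\le d$ outgoing arcs in $P'$. Put in $W$ the ports of its deleted arcs, and its auxiliary vertices $q_{s,i}$ with $i\ge d'$. Doing this for every site of $h$ gives $G(P)-W=G(P')$.

The graph $G(P)_h$ is a disjoint union of complete bipartite graphs, one for each such site. The graph of $s$ has $d$ ports and $d-1$ auxiliary vertices, so its matching number is $d-1$. Deleting one arc changes this number by at most $1$, which proves the last statement of the lemma.

Now suppose that $k$ links at $s$ are served in $P'$. The internal edges chosen by the mechanism, together with the edges that $h$ adds privately, form a maximal matching between the other $d-k$ ports and the $d-1$ auxiliary vertices. A maximal matching of a complete bipartite graph covers its smaller side, so this matching has $\min\{d-k,d-1\}$ edges. The number of covered vertices of $s$ is therefore
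\[
k+2\min\{d-k,d-1\}=2(d-1)+\varphi(k).
\]
Summing over the sites of $h$ completes the proof.
\end{proof}

\section{Missing Proofs for the Conservative Priority Mechanism}\label{app:priority}

\begin{proof}[Proof of Theorem~\ref{thm:priority}(i) and (ii)]
A maximum weight matching in a general graph can be computed in polynomial time \cite{edmonds}. The sum of $\omega$ over a matching $M$ is $w(M)$ plus $L$ times the number of internal edges of $M$. Since $0\le w(M)<L$, the output first maximizes the number of internal edges, and subject to that maximizes $w$. The number of internal edges is at most $\sum_h\nu(G_h)$, with equality exactly for the conservative matchings. This proves (i).

Let $M$ be the output, and suppose that some conservative matching $N$ is larger. Then some component $Q$ of $M\triangle N$ is an augmenting path for $M$. By Observation~\ref{obs:components}, $\lambda_j(Q)=0$ for every $j$, so $M\triangle Q$ is conservative. It covers two more vertices than $M$ and uncovers none, so it has larger weight. This is a contradiction, and hence $M$ is constrained efficient.

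No internal edge can be added to $M$, because $M$ is conservative. No external edge can be added either, because the result would be a larger conservative matching. So $M$ is maximal. Every edge of a maximum matching then has an endpoint covered by $M$, which gives $2|M|\ge\nu(G)$.
\end{proof}

\end{document}
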